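\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\irn}{\int_{\R^N}}
\newcommand{\dx}{\,\mathrm{d}x}

\title[Normalized ground states: a short proof]{Normalized ground states for a mass super-critical Schr\"odinger system: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeanjean, Zhang and Zhong proved the existence of ground states with prescribed masses $\|u\|_2^2=a$, $\|v\|_2^2=b$ for the system
$$
\begin{cases}
-\Delta u+\lambda_1 u=\mu_1 u^{p-1}+\beta r_1 u^{r_1-1}v^{r_2},\\
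-\Delta v+\lambda_2 v=\mu_2 v^{q-1}+\beta r_2 u^{r_1}v^{r_2-1},
\end{cases}
\quad\hbox{in }\R^N,\ 1\le N\le 4,
$$
when $2+\frac4N<p,q,r_1+r_2<2^*$, under explicit conditions on the coupling. We give a short proof of their theorem in its whole range. We minimize, over a product of two $L^2$-balls, the maximum of the energy along dilations. A single comparison inequality then yields the equations, the positivity of the multipliers, the two mass constraints, and the fact that neither component vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Two-component condensates and pairs of incoherent optical beams are commonly described by evolution systems such as
$$
\begin{cases}
-i\partial_t\Phi_1=\Delta\Phi_1+\mu_1|\Phi_1|^{p-2}\Phi_1+\beta r_1|\Phi_1|^{r_1-2}\Phi_1|\Phi_2|^{r_2},\\
-i\partial_t\Phi_2=\Delta\Phi_2+\mu_2|\Phi_2|^{q-2}\Phi_2+\beta r_2|\Phi_1|^{r_1}|\Phi_2|^{r_2-2}\Phi_2.
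\end{cases}
$$
The flow conserves the $L^2$-norm of each component. One therefore looks for standing waves $\Phi_1=e^{i\lambda_1t}u$, $\Phi_2=e^{i\lambda_2t}v$ with given masses and unknown frequencies. This means finding $\lambda_1,\lambda_2\in\R$ and $w=[u,v]$ in $\HH:=H^1(\R^N)\times H^1(\R^N)$ such that
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u+\lambda_1u=\mu_1 |u|^{p-2}u+\beta r_1|u|^{r_1-2}u|v|^{r_2}&\hbox{in }\R^N,\\
-\Delta v+\lambda_2v=\mu_2 |v|^{q-2}v+\beta r_2|u|^{r_1}|v|^{r_2-2}v&\hbox{in }\R^N,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:mass}
\|u\|_2^2=a,\qquad \|v\|_2^2=b.
\end{equation}
The energy is $J=\frac12K-W_1-W_2-W_3$, where $K[w]:=\|\nabla u\|_2^2+\|\nabla v\|_2^2$ and
$$
W_1[w]:=\frac{\mu_1}{p}\|u\|_p^p,\qquad W_2[w]:=\frac{\mu_2}{q}\|v\|_q^q,\qquad W_3[w]:=\beta\irn|u|^{r_1}|v|^{r_2}\dx .
$$

In the attractive, mass super-critical case, positive solutions for small and for large $\beta$ were found by Bartsch, Jeanjean and Soave \cite{BJS} and by Bartsch and Jeanjean \cite{BJ}. For the cubic system in $\R^3$, Bartsch, Zhong and Zou \cite{BZZ} obtained ranges of $\beta$ that do not depend on the masses. For $N=3,4$, Li and Zou \cite{LZ} obtained ground states for large $\beta$, and for every $\beta>0$ when $r_1,r_2<2$. Jeanjean, Zhang and Zhong \cite{JZZ} then treated all dimensions $1\le N\le4$, with a condition on only one of $r_1,r_2$, and with an explicit bound on $\beta$ when this exponent equals $2$. See also \cite{Wu} for later work in $\R^3$.

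The proof in \cite{JZZ} uses Ghoussoub's minimax principle to build a Palais--Smale sequence near the Pohozaev manifold, and then establishes its compactness. The work closest to ours is that of Mederski and Schino \cite{MS}. Following Bieganowski and Mederski \cite{BM}, they avoid Palais--Smale sequences by minimizing $J$ on the intersection of the Pohozaev manifold with a product of $L^2$-balls. For $N=3,4$, their Theorem 1.2 can be combined with the energy estimate \cite[Lemma 7.3]{JZZ}, and this is the most direct earlier route that we know. It still requires lower bounds and coercivity on the manifold, Clarke's multiplier rule, the removal of the multiplier of the Pohozaev constraint, and Ikoma's Liouville theorem \cite[Lemma A.2]{Ik}. The energy estimate, in turn, rests on an asymptotic expansion of an implicitly defined function.

The purpose of this note is to prove the theorem of \cite{JZZ} without any of these steps. Apart from basic Sobolev space and elliptic theory, we use only two rearrangement inequalities and the existence and uniqueness of the scalar ground state, which already enters the statement.

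\section{Hypotheses and statement of results}\label{sec:results}

Throughout, $\mu_1,\mu_2,\beta,a,b>0$ and
\begin{equation}\label{eq:H}
1\le N\le4,\qquad r_1,r_2>1,\qquad 2+\frac4N<p,\,q,\,r_1+r_2<2^*,
\end{equation}
where $2^*=\frac{2N}{N-2}$ if $N\ge3$ and $2^*=\infty$ otherwise. In particular $K$ and the $W_i$ are of class $C^1$ on $\HH$. A function is \emph{Schwarz symmetric} if it is nonnegative, radial and nonincreasing in $|x|$.

The equation $-\Delta U+U=U^{p-1}$ has exactly one positive radial solution $U_p\in H^1(\R^N)$; see \cite{BL,Kw}, the case $N=1$ being elementary. Hence, for $\lambda,\mu>0$, the only positive radial $H^1$ solution of $-\Delta z+\lambda z=\mu z^{p-1}$ is $(\lambda/\mu)^{1/(p-2)}U_p(\sqrt\lambda\,x)$. It satisfies $\|z\|_2^2=a$ exactly when
\begin{equation}\label{eq:lambda}
\lambda=\big(\mu^{-2}\,\|U_p\|_2^{2(p-2)}\,a^{-(p-2)}\big)^{\frac{2}{N(p-2)-4}},
\end{equation}
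and we then call it $z_{p,\mu,a}$. Its energy $\frac12\|\nabla z\|_2^2-\frac\mu p\|z\|_p^p$ equals (see Remark \ref{rem:m})
\begin{equation}\label{eq:m}
m_{p,\mu,a}=\frac12\,\frac{N(p-2)-4}{2N-(N-2)p}\,
\Big(\mu^{-4}\,\|U_p\|_2^{4(p-2)}\,a^{-(2N-(N-2)p)}\Big)^{\frac1{N(p-2)-4}} .
\end{equation}
This is a negative power of $a$ times a positive constant. So there is a unique number $b_{p,q,\mu_1,\mu_2,a}>0$ such that
\begin{equation}\label{eq:b}
m_{q,\mu_2,b}<m_{p,\mu_1,a}\iff b>b_{p,q,\mu_1,\mu_2,a},
\end{equation}
and the two energies coincide at $b=b_{p,q,\mu_1,\mu_2,a}$. We also put
$$
\beta_{p,\mu,a,N,r}:=\frac12\inf_{h\in H^1(\R^N)\setminus\{0\}}\frac{\|\nabla h\|_2^2}{\irn z_{p,\mu,a}^{\,r}\,h^2\dx}.
$$

\begin{definition}
A solution of \eqref{eq:system}--\eqref{eq:mass} is a ground state if it has the least energy among all solutions of \eqref{eq:system}--\eqref{eq:mass}, whatever their signs and their multipliers.
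\end{definition}

The following is \cite[Theorem 2.2]{JZZ}.

\begin{theorem}\label{th:main}
Assume \eqref{eq:H} and one of the following conditions.
\begin{itemize}
\item[(i)] $b\ge b_{p,q,\mu_1,\mu_2,a}$, and either $r_1<2$, or $r_1=2$ and $\beta>\beta_{q,\mu_2,b,N,r_2}$.
\item[(ii)] $b\le b_{p,q,\mu_1,\mu_2,a}$, and either $r_2<2$, or $r_2=2$ and $\beta>\beta_{p,\mu_1,a,N,r_1}$.
\end{itemize}
Then \eqref{eq:system}--\eqref{eq:mass} has a ground state $(\lambda_1,\lambda_2,u,v)$ with $\lambda_1,\lambda_2>0$ and with $u,v$ positive and Schwarz symmetric.
\end{theorem}

\begin{remark}
Property \eqref{eq:b} is the one stated for the threshold in \cite{JZZ}, and the one used in the proof there. The closed formula printed for it in the arXiv version contains a slip: by \eqref{eq:m}, its factor $\mu_2/\mu_1$ should read $\mu_1^{4/(N(p-2)-4)}\mu_2^{-4/(N(q-2)-4)}$. The slip comes from the power of $\mu$ in the proof of \cite[Lemma 3.2]{JZZ}.
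\end{remark}

The two corollaries in \cite{JZZ} follow as well.

\begin{corollary}\label{cor}
Assume \eqref{eq:H}. If $r_1,r_2<2$, the conclusion of Theorem \ref{th:main} holds for all $a,b,\beta>0$. If $N\le 2$, the lower bounds on $\beta$ in (i) and (ii) reduce to $\beta>0$.
\end{corollary}

We now outline the proof. Let $(t\star w)(x):=t^{N/2}w(tx)$ and $D_a:=\{u\in H^1(\R^N):\|u\|_2^2\le a\}$, and set
$$
E[w]:=\max_{t>0}J[t\star w],\qquad C_{(a,b)}:=\inf\big\{E[w]: w\in D_a\times D_b,\ w\neq0\big\}.
$$
This is the level considered in \cite{MS,JZZ}, but we never constrain $w$ to the Pohozaev manifold. Since $E$ is invariant under dilations, a minimizing sequence can be normalized by $K=1$. It is then bounded, and its weak limit cannot be zero. For a minimizer $w$ and a competitor $w'$, we compare the two energies \emph{at the dilation that is optimal for $w'$}. All the required properties of $w$ come from this comparison, in which the dilation parameter is never differentiated.

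Several ingredients are borrowed. The use of the dilation $t\star w$ in this setting goes back to Jeanjean \cite{Je}, and the functional $E$ is used, for example, by Jeanjean and Lu \cite{JL}. The relaxation to balls, and its effect on the sign of the multipliers, are due to \cite{BM,MS}. Normalizing a symmetrized minimizing sequence by scaling is Weinstein's device \cite{We}. The comparison is the one by which Szulkin and Weth \cite{SW} differentiate the reduced functional of the Nehari method. The cut-off in Lemma \ref{lem:EL} is the usual rescaled test function of Liouville theorems \cite{MP}. The competitors in Lemma \ref{lem:strict} are those of \cite{JZZ}. Our contribution is to combine them so that the steps listed in the Introduction are no longer needed.

Section \ref{sec:prelim} contains two classical facts about dilations. A minimizer is found in Section \ref{sec:min}, and Section \ref{sec:comp} shows that it solves \eqref{eq:system}. In Section \ref{sec:proof} we estimate $C_{(a,b)}$ and conclude.

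\section{Some preliminaries}\label{sec:prelim}

Fix $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and let $\chi_R:=\chi(\cdot/R)$. Dilations preserve both masses, and
\begin{equation}\label{eq:fiber}
J[t\star w]=\frac{t^2}{2}K[w]-\sum_{i=1}^3t^{\gamma_i}W_i[w],
\end{equation}
where $\gamma_1=\frac{N(p-2)}2$, $\gamma_2=\frac{N(q-2)}2$ and $\gamma_3=\frac{N(r_1+r_2-2)}2$ all exceed $2$.

\begin{lemma}\label{lem:tau}
For $w\in\HH\setminus\{0\}$, the function $t\mapsto J[t\star w]$ has a unique critical point $\tau(w)>0$, at which it attains its maximum $E[w]>0$. The map $\tau$ is continuous on $\HH\setminus\{0\}$.
\end{lemma}

\begin{proof}
The derivative of \eqref{eq:fiber} has the sign of $K[w]-\sum_i\gamma_it^{\gamma_i-2}W_i[w]$. This expression decreases strictly in $t$, from $K[w]>0$ to $-\infty$. It is continuous in $w$, so its signs at $t=\tau(w)\pm\varepsilon$ persist near $w$.
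\end{proof}

Clearly $E[t\star w]=E[w]$ and $\tau(\tau(w)\star w)=1$. The next lemma is Pohozaev's identity, whose standard proof we include.

\begin{lemma}\label{lem:poho}
If $w\in\HH\setminus\{0\}$ is a weak solution of \eqref{eq:system} for some $\lambda_1,\lambda_2\in\R$, then $w$ is of class $C^2$ and $\tau(w)=1$. In particular $J[w]=E[w]$.
\end{lemma}

\begin{proof}
The system reads $-\Delta w=\nabla F(w)$, with
$$
F(u,v)=\frac{\mu_1}p|u|^p+\frac{\mu_2}q|v|^q+\beta|u|^{r_1}|v|^{r_2}-\frac{\lambda_1}2u^2-\frac{\lambda_2}2v^2 .
$$
As $\nabla F$ is locally H\"older continuous and has subcritical growth, the usual elliptic bootstrap gives $w\in C^2$. The vector field
$$
X=(x\cdot\nabla u)\nabla u+(x\cdot\nabla v)\nabla v-\big(\tfrac12|\nabla w|^2-F(w)\big)x
$$
satisfies $\operatorname{div}X=NF(w)-\frac{N-2}2|\nabla w|^2$ and $|X|/|x|\in L^1(\R^N)$. Hence $\int\chi_R\operatorname{div}X=-\int X\cdot\nabla\chi_R\to0$ as $R\to\infty$, which gives $\frac{N-2}2K[w]=N\int F(w)$. Testing the system with $w$ gives $K[w]=\int\nabla F(w)\cdot w$. Together these yield
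$$
K[w]=\frac N2\irn\big(\nabla F(w)\cdot w-2F(w)\big)\dx=\sum_{i=1}^3\gamma_iW_i[w],
$$
that is, $\tau(w)=1$.
\end{proof}

\begin{remark}\label{rem:m}
Since $r_1,r_2>1$, the pairs $[z_{p,\mu_1,a},0]$ and $[0,z_{q,\mu_2,b}]$ solve \eqref{eq:system}. For the first one, $K=\gamma_1W_1$ and $K+\lambda a=pW_1$, with $\lambda$ given by \eqref{eq:lambda} for $\mu=\mu_1$. Its energy is thus $\frac{\gamma_1-2}{2(p-\gamma_1)}\lambda a$, which is \eqref{eq:m}.
\end{remark}

\section{Existence of a minimizer at the level $C_{(a,b)}$}\label{sec:min}

We call $w\in(D_a\times D_b)\setminus\{0\}$ a \emph{minimizer} if $J[w]=E[w]=C_{(a,b)}$. Note that $\tau(w)=1$ for such a $w$.

\begin{lemma}\label{lem:min}
There is a minimizer with Schwarz symmetric components.
\end{lemma}

\begin{proof}
Let $u^*$ be the symmetric decreasing rearrangement of $|u|$. Rearrangement preserves the $L^\eta$-norms, and by \cite[Lemma 7.17 and Theorem 3.4]{LL},
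$$
\|\nabla u^*\|_2\le\|\nabla u\|_2,\qquad \irn (u^*)^{r_1}(v^*)^{r_2}\dx\ge\irn|u|^{r_1}|v|^{r_2}\dx .
$$
So $E[u^*,v^*]\le E[u,v]$ by \eqref{eq:fiber}. After rearranging and then dilating, we obtain $w_n\in D_a\times D_b$ with Schwarz symmetric components, $K[w_n]=1$ and $E[w_n]\to C_{(a,b)}$.

Along a subsequence, $w_n\to w$ weakly in $\HH$ and almost everywhere. The limit lies in $D_a\times D_b$, has Schwarz symmetric components, and satisfies $K[w]\le1$. By monotonicity $|w_n(x)|^2\le(a+b)/|B_{|x|}|$, so the tails of $w_n$ are uniformly small in $L^\eta$ for $\eta>2$. Rellich's theorem then gives $w_n\to w$ in $L^\eta$ for $2<\eta<2^*$, and hence $W_i[w_n]\to W_i[w]$. Therefore, for every $t>0$,
$$
\frac{t^2}2-\sum_{i=1}^3t^{\gamma_i}W_i[w]=\lim_{n\to\infty}J[t\star w_n]\le C_{(a,b)} .
$$
Taking $t$ large shows that $w\ne0$. Since $K[w]\le1$, the same inequality gives $E[w]\le C_{(a,b)}$. Thus $\tau(w)\star w$ is a minimizer.
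\end{proof}

\section{A comparison inequality and its consequences}\label{sec:comp}

Let $w=[u,v]$ be a minimizer. Call $\varphi\in H^1(\R^N)$ \emph{admissible} if $u+s\varphi\in D_a$ for all small $s>0$. For such $\varphi$ and $s$, put $w_s:=[u+s\varphi,v]$ and $t_s:=\tau(w_s)$. Then $t_s\to1$ as $s\to0^+$ by Lemma \ref{lem:tau}, and
$$
J[t_s\star w]\le E[w]\le E[w_s]=J[t_s\star w_s].
$$
By \eqref{eq:fiber}, this says that
\begin{equation}\label{eq:key}
\frac{t_s^2}2\big(K[w_s]-K[w]\big)\ \ge\ \sum_{i=1}^3t_s^{\gamma_i}\big(W_i[w_s]-W_i[w]\big).
\end{equation}

\begin{lemma}\label{lem:EL}
Let $[u,v]$ be a minimizer with $u,v\ge0$. If $u\ne0$, then $\|u\|_2^2=a$ and the first equation of \eqref{eq:system} holds with some $\lambda_1>0$. If $v\neq0$, then $\|v\|_2^2=b$ and the second equation holds with some $\lambda_2>0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $u$. Let $f:=\mu_1u^{p-1}+\beta r_1u^{r_1-1}v^{r_2}$, which is nonnegative and not identically zero. Dividing \eqref{eq:key} by $s$ and letting $s\to0^+$, we get
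\begin{equation}\label{eq:ell}
\ell(\varphi):=\irn(\nabla u\cdot\nabla\varphi-f\varphi)\dx\ge0\qquad\hbox{for every admissible }\varphi .
\end{equation}
Every $\varphi$ with $\int u\varphi<0$ is admissible. By continuity, the linear form $\ell$ is nonnegative on the half-space $\{\int u\varphi\le0\}$, so it vanishes on the hyperplane $\{\int u\varphi=0\}$. Hence $\ell(\varphi)=-\lambda_1\int u\varphi$ for all $\varphi$, with some $\lambda_1\ge0$. This is the first equation.

Next, because $N\le4$,
$$
\Big|\irn\nabla u\cdot\nabla\chi_R\dx\Big|=\Big|\irn u\,\Delta\chi_R\dx\Big|\le R^{\frac N2-2}\,\|\Delta\chi\|_2\,\|u\|_{L^2(|x|\ge R)}\to0
$$
as $R\to\infty$, whereas $\int f\chi_R\ge\int_{B_R}f\to\int f\in(0,\infty]$. So $\ell(\chi_R)<0$ for large $R$. This shows that $\lambda_1\ne0$. By \eqref{eq:ell} it also shows that $\chi_R$ is not admissible, which forces $\|u\|_2^2=a$.
\end{proof}

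\section{Estimation of $C_{(a,b)}$ and proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{lemma}\label{lem:strict}
If $r_1<2$, or if $r_1=2$ and $\beta>\beta_{q,\mu_2,b,N,r_2}$, then $C_{(a,b)}<m_{q,\mu_2,b}$.
\end{lemma}

\begin{proof}
Let $z:=z_{q,\mu_2,b}$. By Lemma \ref{lem:poho}, $E[0,z]=J[0,z]=m_{q,\mu_2,b}$. If the conclusion fails, then $[0,z]$ is a minimizer, and every $\varphi\in H^1(\R^N)$ is admissible for it. Dropping the nonnegative $W_1$ term from \eqref{eq:key} and dividing by $s^2$, we find
$$
\frac{t_s^2}2\|\nabla\varphi\|_2^2\ \ge\ \beta\,t_s^{\gamma_3}\,s^{r_1-2}\irn|\varphi|^{r_1}z^{r_2}\dx .
$$
Let $s\to0^+$, with $\varphi\neq0$ arbitrary. If $r_1<2$, the right-hand side tends to $+\infty$ while the left-hand side stays bounded. If $r_1=2$, we obtain $\beta\le\beta_{q,\mu_2,b,N,r_2}$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
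Exchanging the two components turns (ii) into (i), so assume (i). By Lemma \ref{lem:strict} and the definition of $b_{p,q,\mu_1,\mu_2,a}$,
\begin{equation}\label{eq:strict}
C_{(a,b)}<m_{q,\mu_2,b}\le m_{p,\mu_1,a}.
\end{equation}
Let $w=[u,v]$ be the minimizer of Lemma \ref{lem:min}. By Lemma \ref{lem:EL}, each nonzero component has full mass and satisfies its equation with a positive multiplier. A zero component satisfies its equation trivially. Thus $w\in C^2$ by Lemma \ref{lem:poho}, and each nonzero component is positive by the strong maximum principle.

If $v=0$, uniqueness for the scalar equation gives $u=z_{p,\mu_1,a}$, so $C_{(a,b)}=m_{p,\mu_1,a}$. If $u=0$, then likewise $C_{(a,b)}=m_{q,\mu_2,b}$. Both are excluded by \eqref{eq:strict}. Hence $w$ is a positive, Schwarz symmetric solution of \eqref{eq:system}--\eqref{eq:mass} with $\lambda_1,\lambda_2>0$.

Finally, any solution $\tilde w$ of \eqref{eq:system}--\eqref{eq:mass} belongs to $(D_a\times D_b)\setminus\{0\}$. By Lemma \ref{lem:poho}, $J[\tilde w]=E[\tilde w]\ge C_{(a,b)}=J[w]$. So $w$ is a ground state.
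\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $r_1,r_2<2$, then (i) or (ii) always holds. Now let $N\le2$ and $R>1$. Take $h_R=1$ for $|x|\le R$, $h_R=2-\ln|x|/\ln R$ for $R\le|x|\le R^2$, and $h_R=0$ elsewhere. Then $\|\nabla h_R\|_2^2\le 2\pi/\ln R\to0$ as $R\to\infty$, while $\int z_{p,\mu,a}^{\,r}h_R^2\ge\int_{B_1}z_{p,\mu,a}^{\,r}>0$. Hence $\beta_{p,\mu,a,N,r}=0$.
\end{proof}

\end{document}
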